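\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\p}{\partial}
\newcommand{\bt}{{\bf t}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Lop}{\widehat{\mathcal L}}

\title{\bf Generalized Brezin--Gross--Witten model\\ from staircase Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Alexandrov's theorem that, for every complex value of the parameter, the generalized Brezin--Gross--Witten tau-function is the unique normalized solution of its Virasoro constraints and is generated from $1$ by a cut-and-join operator. For half-integer values of the parameter the theorem follows by extracting one coefficient from a weighted Vandermonde determinant. All other values follow by polynomial interpolation. The same computation gives the Schur function formula for the polynomial tau-functions, and the KdV and modified KP hierarchies. Neither the Sato Grassmannian nor the boson-fermion correspondence is used.
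\end{abstract}

\tableofcontents

\section{Introduction}

The unitary matrix integral
\begin{equation}
Z_{BGW}=\int [dU]\, e^{\frac{1}{\hbar}\Tr(A^\dagger U+AU^\dagger)}
\end{equation}
is known as the Brezin--Gross--Witten (BGW) model \cite{BG,GW}. Mironov, Morozov and Semenoff \cite{MMS} included it in a family of matrix integrals depending on a parameter $N$. The weak coupling expansion of this family is a formal series $\tau_N(\bt)$, the generalized BGW tau-function. Alexandrov \cite{A} showed that for all $N\in\mathbb C$ it is determined by a set of Virasoro constraints, and that
\begin{equation}\label{intro}
\tau_N=e^{\hbar\widehat W_N}\cdot 1
\end{equation}
for an explicit second order differential operator $\widehat W_N$.

The step from the constraints to (\ref{intro}) takes a few lines. The real work is to show that $\tau_N$ does not depend on the even times and satisfies the constraints. For $N=0$ the constraints were found from the Ward identity of the matrix integral by a change of variables \cite{GN,MMS}. For general $N$ the proof in \cite{A} attaches to $\tau_N$ a point of the Sato Grassmannian and finds Kac--Schwarz operators \cite{KS} preserving it. These operators are transferred to the times by the boson-fermion correspondence, and their eigenvalues are then computed. The same method was applied earlier to Bessel tau-functions in \cite{BHY1}, and later to the higher BGW models in \cite{AD}. Bertola and Ruzza \cite{BR} gave a different proof, based on a Riemann--Hilbert problem. The proofs of the Schur $Q$-function expansion \cite{ABKP,LY}, as well as the recent papers \cite{XZ,YZ}, take the constraints or (\ref{intro}) as their input.

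It is also shown in \cite{A} that at half-integer $N$ the tau-function is a shifted Schur function of staircase shape; for polynomiality of the corresponding Bessel tau-functions see also \cite{BHY2}. In \cite{A} the Virasoro constraints for these Schur functions are a corollary of the general case. Here we go in the opposite direction. Each coefficient of each identity to be proved is a polynomial in $N$, so it is enough to treat $N=-l-\frac12$ for $l=0,1,2,\dots$. For these values everything is read off from the coefficient of
\begin{equation}\label{mono}
z_1z_2^3\cdots z_l^{2l-1}
\end{equation}
in one antisymmetric series. If an exponent in (\ref{mono}) is lowered by a positive even number, it becomes negative or repeats another exponent. This gives both the independence of the even times and the Virasoro constraints. Writing the Vandermonde determinant in the basis of Bessel polynomials identifies the same coefficient with the tau-function. The only result that we use without proof is the product formula for the Vandermonde determinant.

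The individual devices are classical, and we credit them where they appear. Our contribution is their combination into a proof of the theorem for all $N$, which we have not seen elsewhere.

Section \ref{S2} contains the definitions and the statement of the theorem. Section \ref{S3} deals with half-integer $N$. In Section \ref{S4} we pass to arbitrary $N$, and then obtain integrability as a by-product.

\section{Generalized Brezin--Gross--Witten model}\label{S2}

\subsection{Description in terms of determinants}

Fix $\hbar\neq0$. We use the times $\bt=(t_1,t_2,t_3,\dots)$, graded by $\deg t_k=k$, and the notation
\begin{equation}
\xi(\bt,z)=\sum_{k\geq1}t_kz^k,\qquad \tilde t_k=t_k-\frac{2}{\hbar}\delta_{k,1}.
\end{equation}
The substitution $\bt\mapsto\tilde\bt$ is the dilaton shift; we apply it only to polynomials in the times. The Vandermonde determinant is
\begin{equation}
\Delta(x_1,\dots,x_n)=\det_{i,j=1}^n x_i^{j-1}=\prod_{i<j}(x_j-x_i).
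\end{equation}
For $\Lambda={\rm diag}(\lambda_1,\dots,\lambda_M)$ we denote by $[\Lambda^{-1}]$ the Miwa times $t_k=\frac1k\Tr\Lambda^{-k}$.

We start from the same definition as \cite{A,BR}. For $N\in\mathbb C$ and $j\geq1$ consider the formal series
\begin{equation}\label{Phi}
\Phi_j^{(N)}(\lambda)=\sum_{k=0}^\infty\frac{(-\hbar)^k}{16^k\,k!}\,\lambda^{j-1-k}\prod_{r=1}^k\left(4(j-1-N)^2-(2r-1)^2\right),
\end{equation}
the normalized asymptotic expansion of the modified Bessel function $I_{j-1-N}(2\lambda/\hbar)$. The generalized BGW tau-function is the formal power series $\tau_N(\bt)$ such that
\begin{equation}\label{def}
\tau_N([\Lambda^{-1}])=\frac{\det_{i,j=1}^M\Phi_j^{(N)}(\lambda_i)}{\Delta(\lambda)}\qquad\text{for all }M\geq1.
\end{equation}
The right hand side is the large $\Lambda$ expansion of the matrix integral of \cite{MMS} with its quasi-classical prefactor removed, and $N=0$ is the original BGW model. At most one series satisfies (\ref{def}), because the first $M$ power sums of $M$ variables are algebraically independent. Its existence is well known, and will also follow from the proof.

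\subsection{Virasoro constraints and cut-and-join operator}

For $m\geq0$ let
\begin{equation}\label{L}
\Lop^{(N)}_m=\frac12\sum_{k\geq0}(2k+1)t_{2k+1}\frac{\p}{\p t_{2k+2m+1}}
+\frac14\sum_{\substack{a,b\geq0\\ a+b=m-1}}\frac{\p^2}{\p t_{2a+1}\p t_{2b+1}}
+\frac{1-4N^2}{16}\,\delta_{m,0}.
\end{equation}
The Virasoro constraints for a series $Z\in\mathbb C[[t_1,t_3,t_5,\dots]]$ are the equations
\begin{equation}\label{Vir}
\hbar\,\Lop^{(N)}_m Z=\frac{\p Z}{\p t_{2m+1}},\qquad m\geq0.
\end{equation}
The cut-and-join operator is $\widehat W_N=\sum_{m\geq0}(2m+1)t_{2m+1}\Lop_m^{(N)}$, that is,
\begin{equation}\label{W}
\begin{split}
\widehat W_N={}&\frac12\sum_{k,m\geq0}(2k+1)(2m+1)t_{2k+1}t_{2m+1}\frac{\p}{\p t_{2k+2m+1}}\\
&+\frac14\sum_{k,m\geq0}(2k+2m+3)t_{2k+2m+3}\frac{\p^2}{\p t_{2k+1}\p t_{2m+1}}+\frac{1-4N^2}{16}\,t_1 .
\end{split}
\end{equation}
Schur functions are defined by $s_\mu=\det(h_{\mu_i-i+j})$, where $e^{\xi(\bt,z)}=\sum_k h_k(\bt)z^k$.

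\begin{theorem}[Alexandrov \cite{A}]\label{main}
Let $N$ be any complex number.
\begin{enumerate}
\item[(a)] $\tau_N=e^{\hbar\widehat W_N}\cdot1$. In particular, $\tau_N$ depends only on the odd times, and $\tau_{-N}=\tau_N$.
\item[(b)] $\tau_N$ solves (\ref{Vir}), and every solution of (\ref{Vir}) is a constant multiple of it.
\item[(c)] If $N=\pm(l+\frac12)$ with an integer $l\geq0$, then
\begin{equation}\label{Schur}
\tau_N(\bt)=C_l\,s_{(l,l-1,\dots,1)}(\tilde\bt),\qquad
C_l=\left(-\frac{\hbar}{2}\right)^{\frac{l(l+1)}2}\prod_{i=1}^l(2i-1)!! .
\end{equation}
\end{enumerate}
\end{theorem}

Put
\begin{equation}
Z_N:=e^{\hbar\widehat W_N}\cdot1 .
\end{equation}
The operator $\widehat W_N$ raises the degree by one. Hence the component of $Z_N$ of degree $d$ is $\frac{\hbar^d}{d!}\widehat W_N^d\cdot1$, which is a polynomial in $N^2$ and the odd times. We begin with uniqueness, where we keep the argument of \cite{MSh,A}.

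\begin{lemma}\label{uniq}
If $Z$ solves (\ref{Vir}), then $Z=Z({\bf 0})\,Z_N$.
\end{lemma}

\begin{proof}
Multiply (\ref{Vir}) by $(2m+1)t_{2m+1}$ and sum over $m$. For the homogeneous components of $Z$ this gives $\hbar\widehat W_NZ^{(d-1)}=d\,Z^{(d)}$. Therefore $Z^{(d)}=\frac{\hbar^d}{d!}\widehat W_N^d\cdot Z({\bf 0})$.
\end{proof}

\section{Polynomial tau-functions}\label{S3}

Fix an integer $l\geq0$. For a power series $F$ in $z_1,\dots,z_l$ let $\langle F\rangle$ be the coefficient of $z_1z_2^3\cdots z_l^{2l-1}$ in $F$. Define
\begin{equation}\label{sigma}
F_l(\bt;z)=\Delta(z_1,\dots,z_l)\prod_{i=1}^le^{-\xi(\bt,z_i)},\qquad \sigma_l(\bt)=\langle F_l\rangle .
\end{equation}
The polynomial $\sigma_l$ is homogeneous of degree $l^2-\frac{l(l-1)}{2}=\frac{l(l+1)}2$. Extracting the coefficient row by row from $F_l=\det\big(z_i^{j-1}e^{-\xi(\bt,z_i)}\big)$, and reversing the order of the rows and of the columns, we get
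\begin{equation}\label{JT}
\sigma_l(\bt)=\det_{i,j=1}^l h_{2i-j}(-\bt)=s_{(l,l-1,\dots,1)}(-\bt).
\end{equation}

\subsection{Virasoro constraints for Schur functions}

The staircase Schur functions give the rational solutions of the KdV hierarchy \cite{AM}, and Schur functions have long been known to occur as Virasoro singular vectors \cite{WY}. We verify what we need directly, by the computation familiar from the loop equations for eigenvalue integrals \cite{MM}.

\begin{lemma}\label{sing}
The polynomial $\sigma_l(\tilde\bt)$ depends only on the odd times and solves (\ref{Vir}) with $N=-l-\frac12$.
\end{lemma}

\begin{proof}
For any antisymmetric power series $F$, any $i$ and any $m\geq1$,
\begin{equation}\label{key}
\left\langle z_i^{2m}F\right\rangle=0,\qquad \left\langle z_i^{2m+1}\frac{\p F}{\p z_i}\right\rangle=0 .
\end{equation}
Indeed, both are multiples of the coefficient in $F$ of the monomial (\ref{mono}) with the exponent of $z_i$ changed to $2(i-m)-1$. This exponent is negative or equal to the exponent of $z_{i-m}$, so the coefficient is zero.

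Let $p_k=z_1^k+\dots+z_l^k$, with $p_0=l$. Then $\p F_l/\p t_k=-p_kF_l$, and the first equation in (\ref{key}) gives $\p\sigma_l/\p t_{2m}=0$. Next, for $m\geq1$,
\begin{equation}\label{loop}
\begin{split}
\sum_{i=1}^l z_i^{2m+1}\frac{\p F_l}{\p z_i}
&=\Bigg(\sum_{i<j}\frac{z_i^{2m+1}-z_j^{2m+1}}{z_i-z_j}-\sum_{k\geq1}kt_k\,p_{k+2m}\Bigg)F_l\\
&=\Bigg(\frac12\sum_{a=0}^{2m}\left(p_ap_{2m-a}-p_{2m}\right)-\sum_{k\geq1}kt_k\,p_{k+2m}\Bigg)F_l .
\end{split}
\end{equation}
Apply $\langle\,\cdot\,\rangle$. By (\ref{key}) the left hand side vanishes, and so does each term on the right that contains a power sum of positive even index. What is left are the terms $\frac12p_ap_{2m-a}$ with odd $a$ and $-kt_kp_{k+2m}$ with odd $k$. They add up to $2\Lop^{(N)}_m\sigma_l$. So $\Lop^{(N)}_m\sigma_l=0$ for $m\geq1$. For $m=0$, homogeneity gives
\begin{equation}
\Lop_0^{(N)}\sigma_l=\left(\frac{l(l+1)}4+\frac{1-(2l+1)^2}{16}\right)\sigma_l=0 .
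\end{equation}
Finally, the dilaton shift turns $\Lop_m^{(N)}$ into $\Lop_m^{(N)}-\hbar^{-1}\p/\p t_{2m+1}$.
\end{proof}

\subsection{Bessel polynomials and Miwa parametrization}

For $N=-l-\frac12$ and $n=l+j-1$ the $r$-th factor of the product in (\ref{Phi}) equals $4(n+r)(n+1-r)$. So the series terminates:
\begin{equation}\label{Phitheta}
\lambda^l\,\Phi_j^{(-l-\frac12)}(\lambda)=\theta_{l+j-1}(\lambda),
\end{equation}
where
\begin{equation}
\theta_n(z)=\sum_{k=0}^nc_{n,k}\left(-\frac\hbar4\right)^kz^{n-k},\qquad c_{n,k}=\frac{(n+k)!}{k!\,(n-k)!}.
\end{equation}
Up to scaling, these monic polynomials are the reverse Bessel polynomials \cite{KF}. We need Burchnall's formula \cite{Bu} for the series $g_n(z)=e^{2z/\hbar}\theta_n(z)$, which is proved as follows.

Set $c_{n,-1}=c_{n,n+1}=0$. For $0\leq k\leq n+1$, multiplying $n+k+1=(n+1-k)+2k$ by $\frac{(n+k)!}{k!\,(n+1-k)!}$ gives $c_{n+1,k}=c_{n,k}+2(n+k)c_{n,k-1}$. This says that $\theta_{n+1}=z\theta_n+\frac\hbar2(z\p_z-2n-1)\theta_n$, or
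\begin{equation}
g_{n+1}=\frac\hbar2\,(z\p_z-2n-1)\,g_n .
\end{equation}
Starting from $g_0=e^{2z/\hbar}$ we obtain
\begin{equation}
g_n(z)=\sum_{r\geq0}\left(\frac2\hbar\right)^{r-n}(r-1)(r-3)\cdots(r-2n+1)\,\frac{z^r}{r!}.
\end{equation}
In particular, for $i\geq1$ the coefficients of $z^{2i-1}$ satisfy
\begin{equation}\label{tri}
[z^{2i-1}]\,g_n=0\quad\text{for }n\geq i,\qquad [z^{2i-1}]\,g_{i-1}=\frac{(2/\hbar)^i}{(2i-1)!!}.
\end{equation}

We now merge the variables $z_i$ and $\lambda_a$ into one Vandermonde determinant. This is the device behind Christoffel's formula and the formula for averages of characteristic polynomials \cite{BH}.

\begin{lemma}\label{chris}
Let $\gamma_l=\prod_{i=1}^l\frac{(2/\hbar)^i}{(2i-1)!!}$. For every $M\geq0$,
\begin{equation}\label{miwa}
\sigma_l(\tilde\bt)\Big|_{\bt=[\Lambda^{-1}]}=\gamma_l\,\frac{\det_{i,j=1}^M\Phi_j^{(-l-\frac12)}(\lambda_i)}{\Delta(\lambda)} .
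\end{equation}
For $M=0$ this means that $\sigma_l(\tilde\bt)=\gamma_l$ at $\bt={\bf 0}$.
\end{lemma}

\begin{proof}
At $\bt=[\Lambda^{-1}]$ we have $e^{-\xi(\tilde\bt,z)}=e^{2z/\hbar}\prod_{a=1}^M(1-z/\lambda_a)$. Hence
\begin{equation}
\begin{split}
(\det\Lambda)^l\,\Delta(\lambda)\,F_l(\tilde\bt;z)
&=\Delta(z_1,\dots,z_l,\lambda_1,\dots,\lambda_M)\prod_{i=1}^le^{2z_i/\hbar}\\
&=\det\left(\begin{array}{ccc|ccc}
g_0(z_i)&\cdots&g_{l-1}(z_i)&g_l(z_i)&\cdots&g_{l+M-1}(z_i)\\ \hline
\theta_0(\lambda_a)&\cdots&\theta_{l-1}(\lambda_a)&\theta_l(\lambda_a)&\cdots&\theta_{l+M-1}(\lambda_a)
\end{array}\right),
\end{split}
\end{equation}
with upper rows $i=1,\dots,l$ and lower rows $a=1,\dots,M$. Here column operations have replaced the powers $x^n$ by the monic polynomials $\theta_n(x)$.

Applying $\langle\,\cdot\,\rangle$ amounts to taking the coefficient of $z_i^{2i-1}$ in the $i$-th row. By (\ref{tri}) the upper right block becomes zero, and the upper left block becomes triangular with determinant $\gamma_l$. By (\ref{Phitheta}) the lower right block has determinant $(\det\Lambda)^l\det\Phi_j^{(-l-\frac12)}(\lambda_a)$.
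\end{proof}

\section{Arbitrary values of parameter}\label{S4}

\subsection{Cut-and-join formula}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{uniq} and \ref{sing}, and the case $M=0$ of Lemma \ref{chris},
\begin{equation}\label{half}
\sigma_l(\tilde\bt)=\gamma_l\,Z_{-l-\frac12}(\bt).
\end{equation}
Fix $M\geq1$ and $m\geq0$, and consider the two series
\begin{equation}\label{two}
\Delta(\lambda)\,Z_N([\Lambda^{-1}])-\det_{i,j=1}^M\Phi_j^{(N)}(\lambda_i),\qquad\quad
\hbar\,\Lop_m^{(N)}Z_N-\frac{\p Z_N}{\p t_{2m+1}} .
\end{equation}
The coefficient of a given monomial in either series involves only finitely many homogeneous components of $Z_N$ and finitely many terms of (\ref{Phi}). It is therefore a polynomial in $N$. By (\ref{half}) and Lemmas \ref{chris} and \ref{sing}, this polynomial vanishes at $N=-\frac12,-\frac32,-\frac52,\dots$. Hence both series are zero for all $N\in\mathbb C$.

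The vanishing of the first series for all $M$ says that $Z_N$ satisfies the definition (\ref{def}), which is (a). The vanishing of the second one, together with Lemma \ref{uniq}, is (b). Finally, $\sigma_l$ is homogeneous and involves only the odd times, so
\begin{equation}\label{parity}
\sigma_l(-\bt)=(-1)^{\frac{l(l+1)}2}\sigma_l(\bt).
\end{equation}
Now (a), (\ref{JT}) and (\ref{half}) give (c), with $C_l=(-1)^{l(l+1)/2}/\gamma_l$.
\end{proof}

\subsection{MKP and KdV hierarchies}

Integrability played no part in the proof. It is known from the general theory of determinants of the form (\ref{def}), see \cite{MMS,A}, but it can also be recovered by the same method. Write $[w^{-1}]$ for the times $t_k=w^{-k}/k$.

\begin{corollary}
For all $N\in\mathbb C$ and all integers $n\geq0$ the bilinear identity of the modified KP (MKP) hierarchy holds:
\begin{equation}\label{MKP}
\operatorname{Res}_w\; w^n e^{\xi(\bt-\bt',w)}\,\tau_{N+n}(\bt-[w^{-1}])\,\tau_N(\bt'+[w^{-1}])=0,
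\end{equation}
where $\operatorname{Res}_w$ is the coefficient of $w^{-1}$. In particular, $\tau_N$ is a tau-function of the KdV hierarchy.
\end{corollary}

\begin{proof}
The part of the residue of degree $d$ in $(\bt,\bt')$ involves only components of the tau-functions of degree at most $d+n+1$. So it is polynomial in $N$, and we may assume that $N=l+\frac12$. By (\ref{sigma}),
\begin{equation}
\psi_l(\bt,w):=w^le^{-\xi(\bt,w)}\sigma_l(\bt+[w^{-1}])=\big\langle F_{l+1}(\bt;z_1,\dots,z_l,w)\big\rangle,
\end{equation}
where the bracket acts on $z_1,\dots,z_l$. This is a power series in $w$. By antisymmetry it does not contain $w,w^3,\dots,w^{2l-1}$. By (\ref{half}), (\ref{parity}) and $\tau_{-N}=\tau_N$, the residue in (\ref{MKP}) is a constant multiple of the coefficient of $w^{2l-1}$ in
\begin{equation}
\psi_{l+n}(-\tilde\bt,w)\,\psi_l(\tilde\bt',w).
\end{equation}
Both factors are even in $w$ modulo $w^{2l}$, so this coefficient is zero.

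For $n=0$ the identity (\ref{MKP}) is the KP hierarchy, and a KP tau-function independent of the even times is a KdV tau-function.
\end{proof}

\section{Concluding remarks}

The Kac--Schwarz proof is concise once the theory behind it is granted: Sato's description of the determinants (\ref{def}), the bosonic realization of $W_{1+\infty}$, and the passage from invariant subspaces to eigenvectors. Lemmas \ref{sing} and \ref{chris}, which concern polynomials and finite determinants, replace all three. There are also no unknown eigenvalues to fix by commutation relations. The constant $\frac{1-4N^2}{16}$ in (\ref{L}) is minus one half of the number of boxes in the staircase, written as a function of $N$.

The argument depends on having infinitely many values of the parameter at which the tau-function is a polynomial. The original BGW tau-function $\tau_0$ is not a polynomial, so the deformation is essential for our proof even in this case. For the same reason the method does not apply, as it stands, to the Kontsevich--Witten tau-function.

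\end{document}
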